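\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Nn}{\N^m\times\mathfrak n}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\LUB}{\operatorname{LUB}}

\begin{document}

\begin{frontmatter}
\title{An elementary proof of the prolongation bound for differential kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustavson and Le\'on S\'anchez proved that a differential kernel of length $r$,
in $n$ indeterminates and $m$ commuting derivations, comes from a differential
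solution as soon as it can be prolonged to an explicit length $C_{r,m}^n$. Their
proof rests on a strengthening of Macaulay's theorem and on the theory of
antichain sequences of maximal length. We give a short, self-contained proof of
their result, with the same bound and including the statement on principal
realizations. No Hilbert-Samuel function appears. The bound is read off from a
greedy decomposition of the set of leaders into cones.
\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

This paper concerns the number of times that a system of algebraic partial
differential equations must be differentiated before one can be sure that it is
consistent. Consider, for instance,
$$
\begin{cases}\partial_1u=u^2\\ \partial_2u=1.\end{cases}
$$
As polynomial equations in the three unknowns $u,\partial_1u,\partial_2u$, these
have solutions. However, comparing mixed derivatives gives $2u=0$, and one more
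differentiation gives $2=0$.

\emph{Differential kernels} formalize this situation. Roughly, a kernel of length
$r$ is an algebraic solution up to order $r$, a \emph{prolongation} extends it to
a higher order, and a \emph{regular realization} extends it to a differential
solution. A realization is \emph{principal} if it introduces no new leaders
(see Section~\ref{prelim} for the definitions). With one derivation, principal
realizations always exist \citep{Lando}. With $m$ derivations, \citet{Pierce}
showed that a sufficiently long prolongation guarantees a regular realization,
and \citet{LeOv} made the required length explicit. \citet{GL} lowered it to the
number $C_{r,m}^n$ given by
\begin{equation}\label{defC}
C_{0,m}^1=0,\qquad C_{r+1,m}^1=A(m-1,C_{r,m}^1),\qquad
C_{r,m}^{n+1}=C^1_{C_{r,m}^{n},\,m}.
\end{equation}
Here $A$ is the Ackermann function: $A(0,y)=y+1$, $A(x+1,0)=A(x,1)$, and
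$A(x+1,y+1)=A(x,A(x+1,y))$. For example, $C_{r,2}^n=2^nr$ and
$C_{r,3}^1=3(2^r-1)$. Their main result (Theorem~18 of that paper, with the
constant evaluated in Theorems~33 and~38) is the following.

\begin{theorem}\label{main}
Let $K$ be a differential field of characteristic zero with $m$ commuting
derivations, and let $L$ be a differential kernel over $K$ of length $r\geq0$ in
$n$ indeterminates. Suppose that $L$ has a prolongation of length $C_{r,m}^n$.
Then, for some $h$ with $r\leq h\leq C_{r,m}^n$, the truncation of this
prolongation to length $h$ has a principal realization. In particular, $L$ has a
regular realization.
\end{theorem}

The theorem yields order bounds for characteristic sets \citep[\S6]{GL}. It has
since been applied to Kolchin polynomials \citep{Le} and to differentially large
fields \citep{LeTr}.

The original proof, which is the only one we know of, has two parts. The first is
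a criterion for the existence of a principal realization, in terms of the
leaders. The second, and by far the longer, shows that the criterion is met at
some length $h\leq C_{r,m}^n$. It derives a strict form of Macaulay's growth
theorem from that theorem and a lemma of Sperner. It then compares Hilbert-Samuel
functions with those of an extremal antichain, first for $n=1$ and again, using a
further inequality on binomial representations, for $n>1$. The answer is
evaluated by means of results of \citet{Socias} and \citet{LeOv}.

We keep the first part, in a streamlined form (Section~\ref{real}), and replace
the second. In Section~\ref{cones} we cut the set of leaders into cones, and show
that the criterion can fail at $h$ only if a cone of dimension less than $m$ has
its vertex in degree $h$. In Section~\ref{algo} we count these cones and find $h$
by the pigeonhole principle. All $m$ and $n$ are treated at once, and the only
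result we quote is the standard fact on extending a derivation to a simple field
extension. In \citep{GL} the number $C_{r,m}^n$ is first defined as a
combinatorial maximum and then shown to satisfy \eqref{defC}. We recover this
equality too, in Section~\ref{exact}.

Decompositions into cones, and their use in testing integrability, go back to
\citet{Janet}. Splitting along one variable at a time is the method of
\citet{Dube}, who also chooses the variable adaptively, and of \citet{MS}.
Trading a region for several regions of lower dimension is familiar from
quantitative forms of Dickson's lemma \citep{FFSS}, and resembles the hydra game
of \citet{KP}. What we add is the rule for choosing the variable, which gives
\eqref{greedy}, and the exchange argument of Section~\ref{algo}, which turns
\eqref{greedy} into the exact bound.

\section{Differential kernels and notation}\label{prelim}

Fix integers $m,n\geq1$ and a field $K$ of characteristic zero with commuting
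derivations $\partial_1,\dots,\partial_m$. Let $\N=\{0,1,\dots\}$ and
$\mathfrak n=\{1,\dots,n\}$. For $\alpha=(\xi,l)\in\Nn$ and $\eta\in\N^m$, put
$\alpha+\eta=(\xi+\eta,l)$, and let $\deg\alpha=\deg\xi$ be the sum of the entries
of $\xi$. We write $\bi$ for the $i$-th unit vector and $\Gamma(s)$ for the set of
elements of $\Nn$ of degree at most $s$.

We write $\alpha\leq\beta$ if $\beta\in\alpha+\N^m$. An \emph{upper set} is a
subset of $\Nn$ closed upwards under $\leq$. The canonical orderly ranking
$\unlhd$ compares the tuples $(\deg\xi,l,\xi)$ lexicographically. It has order
type $\omega$, and $\alpha\lhd\beta$ if and only if $\alpha+\bi\lhd\beta+\bi$.
Given elements $a_\alpha$ of an extension of $K$, put
$$
L_s=K(a_\alpha:\alpha\in\Gamma(s)),\qquad
L_{\lhd\tau}=K(a_\alpha:\alpha\lhd\tau),\qquad
L_{\unlhd\tau}=L_{\lhd\tau}(a_\tau).
$$

\begin{definition}
The field $L_s$, with its generators, is a \emph{differential kernel} of
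\emph{length} $s$ if each $\partial_i$ extends to a derivation
$D_i:L_{s-1}\to L_s$ with $D_ia_\alpha=a_{\alpha+\bi}$ for
$\alpha\in\Gamma(s-1)$. For $r\leq s$, we then call $L_s$ a \emph{prolongation} of
$L_r$, and $L_r$ a \emph{truncation} of $L_s$. The \emph{leaders} of $L_s$ are the
elements of the upper set generated by those $\alpha\in\Gamma(s)$ for which
$a_\alpha$ is algebraic over $L_{\lhd\alpha}$.

Put $g_l=a_{(0,l)}$. The kernel $L_s$ has a \emph{regular realization} if it lies
in a differential field extension of $K$ in which
$\partial^\xi g_l=a_{(\xi,l)}$ for all $(\xi,l)\in\Gamma(s)$. The realization is
\emph{principal} if all the kernels $K(\partial^\xi g_l:(\xi,l)\in\Gamma(s'))$
with $s'\geq s$ have the same leaders.
\end{definition}

\begin{fact}\label{extend}
Let $E\subseteq F$ be fields of characteristic zero, $D:E\to F$ a derivation, and
$a\in F$. If $a$ is algebraic over $E$, then $D$ has a unique extension to a
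derivation $E(a)\to F$. Otherwise, $D$ has an extension taking any prescribed
value in $F$ at $a$.
\end{fact}

In a kernel $L_s$, suppose that $a_\alpha$ is algebraic over $L_{\lhd\alpha}$ and
$\deg\alpha<s$. Applying $D_i$ to its minimal equation shows that
$a_{\alpha+\bi}\in L_{\lhd\alpha+\bi}$. Hence, for $\alpha\in\Gamma(s)$,
\begin{equation}\label{leader}
\alpha\text{ is a leader of }L_s\iff a_\alpha\text{ is algebraic over }L_{\lhd\alpha}.
\end{equation}

\section{On principal realizations}\label{real}

In this section we prove a variant of \citep[Theorem~14]{GL}. The argument is
essentially the one given there, which in turn follows \citep[\S4]{Pierce}.

\begin{definition}\label{conn}
Let $h\in\N$. An upper set $I$ is \emph{$h$-connected} if, for each $\tau\in\Nn$,
any two elements of
$$
W_\tau=\{\alpha\in I\cap\Gamma(h):\alpha\leq\tau\}
$$
are joined by a finite sequence in $W_\tau$ whose consecutive terms are comparable
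under $\leq$.
\end{definition}

Note that this property depends only on $I\cap\Gamma(h)$.

\begin{proposition}\label{criterion}
If the set $I$ of leaders of a differential kernel $L_h$ is $h$-connected, then
$L_h$ has a principal realization.
\end{proposition}

\begin{proof}
We define $a_\tau$ for $\deg\tau>h$ by recursion along $\lhd$. Suppose that
$F=L_{\lhd\tau}$ has been built so that
\begin{enumerate}
\item[(i)] for $\alpha\lhd\tau$, the element $a_\alpha$ is algebraic over
$L_{\lhd\alpha}$ if and only if $\alpha\in I$;
\item[(ii)] each $\partial_i$ extends to a derivation
$D_i:K(a_\alpha:\alpha+\bi\lhd\tau)\to F$ with $D_ia_\alpha=a_{\alpha+\bi}$.
\end{enumerate}
This holds at the start, by \eqref{leader}. We must choose $a_\tau$ and, whenever
$\tau-\bi\in\Nn$, extend $D_i$ from $L_{\lhd\tau-\bi}$ to $L_{\unlhd\tau-\bi}$ so
that $D_ia_{\tau-\bi}=a_\tau$.

Call $i$ \emph{forced} if $\tau-\bi\in I$. For such $i$, extend $D_i$ in the unique
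way to $L_{\unlhd\tau-\bi}$, and put $b_i=D_ia_{\tau-\bi}\in F$. Since $I$ is
generated in degrees at most $h$, the set of forced indices is the union of the
nonempty sets
$$
V_\alpha=\{i:\alpha\leq\tau-\bi\},\qquad\alpha\in W_\tau.
$$
In particular, there is a forced index if and only if $\tau\in I$.

Let $i\neq j$ lie in the same $V_\alpha$. Then $\rho=\tau-\bi-\bj\geq\alpha$, so
$a_\rho$ is algebraic over $L_{\lhd\rho}$. Now $D_j$ maps $L_{\unlhd\rho}$ into
$L_{\unlhd\tau-\bi}$, and $D_i$ maps it into $L_{\unlhd\tau-\bj}$. Thus
$D_iD_j-D_jD_i$ is a derivation $L_{\unlhd\rho}\to F$. It vanishes on
$L_{\lhd\rho}$ by (ii), and hence at $a_\rho$ by Fact~\ref{extend}. This says that
$b_i=b_j$. So $b_i$ is constant on each $V_\alpha$. Comparable elements of
$W_\tau$ have nested sets $V_\alpha$, so $h$-connectedness implies that all the
$b_i$ are equal.

Let $a_\tau$ be this common value if $\tau\in I$, and a transcendental over $F$
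otherwise. If $\tau-\bi\in\Nn$ and $i$ is not forced, then $a_{\tau-\bi}$ is
transcendental over $L_{\lhd\tau-\bi}$, and we may set $D_ia_{\tau-\bi}=a_\tau$.
This preserves (i) and (ii).

In the end the $D_i$ are derivations of $K(a_\alpha:\alpha\in\Nn)$. They commute,
as they do so on $K$ and on the generators. By (i), the resulting realization is
principal.
\end{proof}

\section{On cone decompositions}\label{cones}

In this section we attach a finite forest to an upper set $I$, and use it to
recognize integers $h$ for which $I$ is $h$-connected.

For $X\subseteq\{1,\dots,m\}$, let $\N^X$ be the set of vectors of $\N^m$ supported
in $X$. A \emph{cone} is a set $Q=u+\N^X$ with $u\in\Nn$. Its \emph{vertex} is $u$
and its \emph{dimension} is $|X|$. We put
$$
e(Q)=\deg u,\qquad t(Q)=\min\{\deg\xi:\xi\in\N^X,\ u+\xi\in I\},\qquad
d(Q)=e(Q)+t(Q),
$$
where $\min\emptyset=\infty$. Thus $d(Q)$ is the least degree of an element of
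$Q\cap I$.

Suppose that $t=t(Q)$ is finite, and choose $w\in Q\cap I$ of degree $d(Q)$. We
walk from $u_0=u$ to $u_t=w$ by unit steps $u_{c+1}=u_c+\bi_c$, according to the
following rule:
\begin{quote}
among the $i\in X$ with $u_c+\bi\leq w$, let $i_c$ be one that maximizes
$t(u_c+\N^{X\setminus\{i\}})$.
\end{quote}
Put $Q_c=u_c+\N^{X\setminus\{i_c\}}$ and $P(Q)=w+\N^X\subseteq I$. Since
$u_c+\N^X=Q_c\sqcup(u_{c+1}+\N^X)$, we obtain the \emph{splitting}
\begin{equation}\label{split}
Q=Q_0\sqcup Q_1\sqcup\dots\sqcup Q_{t-1}\sqcup P(Q),\qquad e(Q_c)=e(Q)+c.
\end{equation}
The purpose of the rule is to ensure that
\begin{equation}\label{greedy}
t(Q_0)\geq t(Q_1)\geq\dots\geq t(Q_{t-1}).
\end{equation}
Indeed, $t(Q_{c+1})\leq t(u_c+\N^{X\setminus\{i_{c+1}\}})\leq t(Q_c)$. The first
inequality holds because $I$ is an upper set, and the second because $i_{c+1}$ was
a candidate at step $c$.

Now start from the $n$ copies of $\N^m$, which we call the \emph{roots}. Split
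each root that meets $I$, then each resulting $Q_c$ that meets $I$, and so on. If
$\dim Q\geq2$, we call the $Q_c$ the \emph{children} of $Q$, and \emph{siblings} of
one another. If $\dim Q=1$, the $Q_c$ are single points outside $I$, and we do not
count them as children. The roots and their descendants are the \emph{nodes} of a
finite forest. The roots are the only nodes of dimension $m$, and they have no
siblings.

\begin{lemma}\label{gap}
If $d(Q)\neq h$ for every node $Q$ other than the roots, then $I$ is
$h$-connected.
\end{lemma}

\begin{proof}
List the roots, and substitute \eqref{split} repeatedly. This writes $\Nn$ as an
ordered disjoint union of finitely many cones, which we call cells. Each cell
either misses $I$ or is $P(Q)$ for a node $Q$. In \eqref{split}, the union of
$Q_c$ and the terms to its right is $u_c+\N^X$, which is closed upwards in $Q$, and
so is $P(Q)$. It follows that if $\alpha\leq\beta$, then the cell of $\beta$ is
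equal to or to the right of the cell of $\alpha$.

Let $\alpha\in W_\tau$, and let $P(Q)=w+\N^X$ be its cell. Then $w\leq\alpha$ and
$w\in W_\tau$. If $\tau\notin P(Q)$, there is $i\notin X$ with $w+\bi\leq\tau$. In
that case $Q$ is not a root, so $\deg w=d(Q)<h$. Hence $w+\bi$ belongs to $W_\tau$,
and its cell is strictly to the right of $P(Q)$. We repeat the argument with
$w+\bi$ in place of $\alpha$. After finitely many steps, $\alpha$ has been joined to
the vertex of the cell containing $\tau$, and this vertex does not depend on
$\alpha$.
\end{proof}

\begin{example}
Let $m=2$ and $n=1$, and let $I$ be generated by $(r,0)$ and $(0,r)$. Taking
$w=(r,0)$, the children of the root are the lines $Q_c=\{c\}\times\N$ for
$0\leq c<r$, and $d(Q_c)=r+c$. The lemma applies with $h=2r=C_{r,2}^1$.
\end{example}

\section{An algorithm to find $h$}\label{algo}

In this section we find an integer between $r$ and $C_{r,m}^n$ to which
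Lemma~\ref{gap} applies. We first record three properties of the functions used in
the count.

\subsection{The counting functions}

Define $f_0,\dots,f_m:\N\to\N$ by $f_0(x)=x$ and, for $1\leq k\leq m$,
$$
f_k(0)=\begin{cases}1&\text{if }k<m\\0&\text{if }k=m,\end{cases}
\qquad\qquad f_k(x+1)=f_{k-1}(f_k(x)+1).
$$
Comparing recursions gives $f_k(x+1)=A(k,x)$ for $k<m$, and then
$f_m(r)=C_{r,m}^1$. So $C_{r,m}^n$ is the $n$-th iterate $f_m^n(r)$. By induction on
$k$, each $f_k$ is strictly increasing, and so $f_k(x)\geq x$. The recursion then
gives $f_0\leq f_1\leq\dots\leq f_{m-1}$. As long as the index is less than $m$, we
have
$$
f_1(x)=x+1,\qquad f_2(x)=2x+1,\qquad f_3(x)=2^{x+2}-3.
$$
For integers $q\geq e$, where $e$ may be negative, put
$$
\phi_{k,e}(q)=e+f_k(q-e).
$$
One should think of a counter that advances whenever a node other than a root is
split. Then $\phi_{k,e}(q)$ estimates how far a node of dimension $k$ with vertex in
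degree $e$, together with its descendants, can advance the counter from $q$. The
function $\phi_{k,e}$ is strictly increasing, and for $x\geq0$ we have
$\phi_{k,e-x}(q)=\phi_{k,e}(q+x)-x$. Hence
\begin{equation}\label{mono}
q\leq\phi_{k,e}(q)\leq\phi_{k,e-x}(q)\leq\phi_{k,e}(q+x).
\end{equation}
We denote composition by juxtaposition.

\begin{lemma}\label{arith}
Let $2\leq k\leq m$ and $q\geq e$.
\begin{enumerate}
\item[(a)] $\phi_{k-1,e-1}\,\phi_{k,e}(q)=\phi_{k,e-1}(q)$.
\item[(b)] If $1\leq j<k$ and $c\leq q$, then
$\phi_{j,c}\,\phi_{k,e}(q)\leq\phi_{k,e}\,\phi_{j,c}(q)$.
\item[(c)] If $k<m$ and $0<\delta<y\leq q-e$, then
$\phi_{k,e-2\delta y}(q)\leq\phi_{k,e}\,\phi_{k,e+1}\cdots\phi_{k,e+\delta}(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the recursion defining $f_k$.

\smallskip\noindent
(b) For $j=1$ the function $\phi_{j,c}$ adds $1$, and the claim holds because
$\phi_{k,e}$ is strictly increasing. For $j\geq2$, put $x=q-c$, so that
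$\phi_{j,c}(q)\geq q+x+1$. By \eqref{mono} and (a),
$$
\phi_{k,e}\,\phi_{j,c}(q)\geq\phi_{k,e-x-1}(q)
=\phi_{k-1,e-x-1}\,\phi_{k,e-x}(q)\geq\phi_{j,c}\,\phi_{k,e}(q),
$$
where the last step uses $f_{k-1}\geq f_j$ and $e-x-1<c$.

\smallskip\noindent
(c) Put $\lambda=1$ if $k=2$, and $\lambda=2$ if $k\geq3$. Then
$f_k(x)-x\geq\lambda(x+1)$ for $x\geq1$. For $0\leq i<\delta$, the factor
$\phi_{k,e+\delta-i}$ on the right receives an argument at least $q+i$, and so
increases it by at least $\lambda(y-\delta+2i+1)$. These amounts add up to
$\lambda\delta y$. Hence the right side is at least
$\phi_{k,e}(q+\lambda\delta y)$. For $k\geq3$ we conclude by \eqref{mono}, and for
$k=2$ by the formula $\phi_{2,e}(q)=2q-e+1$.
\end{proof}

\subsection{The algorithm}

\begin{proposition}\label{bound}
For every upper set $I$ and every $r\in\N$, there is $h$ with
$r\leq h\leq C_{r,m}^n$ such that $I$ is $h$-connected.
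\end{proposition}

\begin{proof}
We keep a set $S$ of nodes and a counter $p$. Initially $S$ is the set of roots and
$p=r$. The following step is repeated for as long as possible.
\begin{quote}
Choose $Q\in S$ with $d(Q)\leq p$. Let $B$ consist of $Q$ and its siblings $R\in S$
with $e(R)>e(Q)$. Replace the members of $B$ by their children, and increase $p$ by
the number of non-roots in $B$.
\end{quote}
The forest is finite, so the algorithm stops, say with $p=p^*$. By then exactly
$p^*-r$ non-roots have been removed. A node $R$ that was never removed is contained
in a member of the final set $S$, so $d(R)>p^*$. Hence one of the $p^*-r+1$ integers
$h\in[r,p^*]$ satisfies the hypothesis of Lemma~\ref{gap}. It remains to prove that
$p^*\leq C_{r,m}^n$.

Consider one step, leading from $(S,p)$ to $(S',p')$, and write
$$
k=\dim Q,\qquad e=e(Q),\qquad y=p-e,\qquad\delta=|B|-1.
$$
Those children of a given node that lie in $S$ always form an initial segment of
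the list \eqref{split}. So the members of $B$ have their vertices in degrees
$e,\dots,e+\delta$. By \eqref{greedy}, each of them has at most $t(Q)\leq y$
children. We call these children the \emph{new} nodes. Their vertices have degree
less than $e+\delta+y\leq p'$. It follows by induction that $e(R)<p$ for every
non-root $R\in S$. In particular, if $\delta>0$ then $k<m$ and $\delta<y$.

A \emph{schedule} for $(S,p)$ is an enumeration $R_1,\dots,R_\ell$ of $S$ in which
the dimensions are nondecreasing and siblings occur in decreasing order of
$e(\cdot)$. Its \emph{value} is
$$
\phi_{R_\ell}\cdots\phi_{R_1}(p),\qquad\text{where }\phi_R=\phi_{\dim R,\,e(R)}.
$$
Schedules always exist, and their values are at least $p$. At the start, every
schedule has value $f_m^n(r)=C_{r,m}^n$. So the following claim completes the proof.

\medskip
\noindent{\bf Claim.} For each schedule for $(S',p')$, there is a schedule for
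$(S,p)$ whose value is at least as large.

\smallskip
\noindent{\it Proof of Claim.} Delete the new nodes from the given schedule. Then
insert the members of $B$, in decreasing order of $e(\cdot)$, directly after the
nodes of dimension less than $k$. This is a schedule for $(S,p)$. Let $G'$ and $G$
be the composites of the $\phi_R$ with $\dim R<k$ in the given schedule and in the
one just built, respectively. The two schedules end in the same way, so it suffices
to show that
\begin{equation}\label{goal}
G'(p')\leq\phi_{k,e}\,\phi_{k,e+1}\cdots\phi_{k,e+\delta}\,G(p).
\end{equation}
If $k=1$, both sides equal $p'$. Assume $k\geq2$. Let $N\leq(\delta+1)y$ be the
number of new nodes, and put
$$
e_0=e-2\delta y,\qquad b=e_0+N\leq p-\delta y\leq p-\delta.
$$
We make two replacements in $G'(p')$, neither of which decreases it.

First, suppose that a new node $R$ is followed in the schedule by exactly $i$ new
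nodes. At most $\delta y$ of these have a different parent, so at least $i-\delta y$
are siblings of $R$. Their vertices have distinct degrees in $[e,e(R))$. Thus
$e(R)\geq e+i-\delta y\geq e_0+i$. By \eqref{mono}, we may replace the factors of
$G'$ that come from new nodes, in the order in which they are applied, by
$$
\phi_{k-1,b-1},\quad\phi_{k-1,b-2},\quad\dots,\quad\phi_{k-1,e_0}.
$$

Second, we may replace $p'$ by $\phi_{k,b}(p)$. Indeed, if $k=m$ then $p'=p$, and
otherwise $\phi_{k,b}(p)\geq2p-b+1\geq p+\delta+1=p'$.

In the resulting expression, all second indices are at most $p$ and all arguments
are at least $p$. Now move the innermost factor $\phi_{k,b}$ outwards. When it meets
a factor of $G$, it passes it by Lemma~\ref{arith}(b). When it meets the factor of a
new node, it absorbs it by Lemma~\ref{arith}(a), and its second index drops by one.
We arrive at
$$
G'(p')\leq\phi_{k,e_0}\,G(p).
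$$
If $\delta=0$, this is \eqref{goal}. If $\delta>0$, then \eqref{goal} follows from
Lemma~\ref{arith}(c) with $q=G(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I$ be the set of leaders of the given prolongation, and take $h$ as in
Proposition~\ref{bound}. By \eqref{leader}, the set of leaders of the truncation
$L_h$ agrees with $I$ on $\Gamma(h)$, so it is $h$-connected as well. By
Proposition~\ref{criterion}, $L_h$ has a principal realization. As $h\geq r$, this is
a regular realization of $L$.
\end{proof}

\section{On the combinatorial definition of $C_{r,m}^n$}\label{exact}

We finish by showing that \eqref{defC} agrees with the definition of $C_{r,m}^n$ in
\citep[\S3]{GL}. Write $\LUB$ for the least upper bound of two elements in the same
copy of $\N^m$. For an antichain $E$ of $(\Nn,\leq)$, that paper defines $D_{r,E}$ as
the least $p\geq r$ with the following property.
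\begin{enumerate}
\item[$(\sharp')$] Suppose that $\tau$ is the $\LUB$ of two elements of
$E\cap\Gamma(p)$, that $\deg\tau>p$, and that $\tau-\bi$ and $\tau-\bj$, with
$i\neq j$, each lie above an element of $E\cap\Gamma(p)$. Then there are
$\eta_1,\dots,\eta_s<\tau$ in $E\cap\Gamma(p)$ with $\eta_1\leq\tau-\bi$,
$\eta_s\leq\tau-\bj$, and $\deg\LUB(\eta_\ell,\eta_{\ell+1})\leq p$ for all $\ell<s$.
\end{enumerate}

\begin{theorem}\label{sharp}
The maximum of $D_{r,E}$ over all antichains $E$ of $\Nn$ is the number $C_{r,m}^n$
given by \eqref{defC}.
\end{theorem}

\begin{proof}
If the upper set generated by $E$ is $h$-connected, then $(\sharp')$ holds for $p=h$.
To see this, join an element below $\tau-\bi$ to one below $\tau-\bj$ within $W_\tau$,
and replace each term of the sequence by an element of $E$ below it. So
Proposition~\ref{bound} gives $D_{r,E}\leq C_{r,m}^n$.

For the reverse inequality we use the lexicographic antichain, as do
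\citet{Socias}, \citet{LeOv} and \citet{GL}. Define $E_k(x)\subseteq\N^k$ by
$E_0(x)=\emptyset$ and, for $1\leq k\leq m$,
$$
E_k(0)=\{0\},\qquad
E_k(x+1)=\bigl(E_k(x)+(1,0,\dots,0)\bigr)\cup\bigl(\{0\}\times E_{k-1}(f_k(x)+1)\bigr).
$$
By induction, $E_k(x)$ consists of one element of each degree in $[x,f_k(x))$,
together with one more element of degree $x$ when $k=m$. It is an antichain, since
the elements of the second set in the union have a smaller first entry than those of
the first set, and no smaller degree.

Let $E$ be the antichain obtained by placing $E_m(f_m^{l-1}(r))$ in the $l$-th copy
of $\N^m$, for $1\leq l\leq n$. Let $r\leq p<C_{r,m}^n$. Some copy then contains an
element $\mu\in E$ of degree $p$ and another element $\nu\in E\cap\Gamma(p)$. Choose
$\nu$ so that $\tau=\LUB(\mu,\nu)$ has least degree. As $E$ is an antichain,
$\deg\tau>p$. Pick $i,j$ with $\mu\leq\tau-\bi$ and $\nu\leq\tau-\bj$. Then
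$\mu\not\leq\tau-\bj$, so $i\neq j$. By the choice of $\nu$, the only element of
$E\cap\Gamma(p)$ below $\tau-\bi$ is $\mu$. A sequence as in $(\sharp')$ would
therefore start at $\mu$, and at some point step from $\mu$ to a different element.
The $\LUB$ of that pair has degree greater than $p$. So $(\sharp')$ fails at $p$, and
$D_{r,E}\geq C_{r,m}^n$.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The antichain $E$ above has $C_{r,m}^n-r+n$ elements, and by
\citep[\S3]{LeOv} it has maximal length for its degree growth. This gives the
alternative expression for $C_{r,m}^n$ in \citep[Theorem~38]{GL}. We have not used
this maximality.
\item The strict form of Macaulay's theorem \citep[Theorem~28]{GL} is neither used
nor reproved here. The applications in \citep[\S6]{GL} rely on it only through
Theorem~\ref{main}, so they no longer depend on it either.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

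\bibitem[Dub\'e(1990)]{Dube}
Dub\'e, T.W., 1990. The structure of polynomial ideals and Gr\"obner bases.
SIAM J. Comput. 19, 750--773.

\bibitem[Figueira et~al.(2011)]{FFSS}
Figueira, D., Figueira, S., Schmitz, S., Schnoebelen, Ph., 2011. Ackermannian and
primitive-recursive bounds with Dickson's lemma. In: Proc. LICS 2011, 269--278.

\bibitem[Gustavson and Le\'on S\'anchez(2018)]{GL}
Gustavson, R., Le\'on S\'anchez, O., 2018. Effective bounds for the consistency of
differential equations. J. Symbolic Comput. 89, 41--72. arXiv:1601.02995.

\bibitem[Janet(1920)]{Janet}
Janet, M., 1920. Sur les syst\`emes d'\'equations aux d\'eriv\'ees partielles.
J. Math. Pures Appl. (8) 3, 65--151.

\bibitem[Kirby and Paris(1982)]{KP}
Kirby, L., Paris, J., 1982. Accessible independence results for Peano arithmetic.
Bull. London Math. Soc. 14, 285--293.

\bibitem[Lando(1970)]{Lando}
Lando, B.A., 1970. Jacobi's bound for the order of systems of first order
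differential equations. Trans. Amer. Math. Soc. 152, 119--135.

\bibitem[Le\'on S\'anchez(2019)]{Le}
Le\'on S\'anchez, O., 2019. Estimates for the coefficients of differential dimension
polynomials. Math. Comp. 88, 2959--2985.

\bibitem[Le\'on S\'anchez and Ovchinnikov(2016)]{LeOv}
Le\'on S\'anchez, O., Ovchinnikov, A., 2016. On bounds for the effective differential
Nullstellensatz. J. Algebra 449, 1--21. arXiv:1508.07508.

\bibitem[Le\'on S\'anchez and Tressl(2020)]{LeTr}
Le\'on S\'anchez, O., Tressl, M., 2020. Differentially large fields.
arXiv:2005.00888.

\bibitem[Maclagan and Smith(2005)]{MS}
Maclagan, D., Smith, G.G., 2005. Uniform bounds on multigraded regularity.
J. Algebraic Geom. 14, 137--164. arXiv:math/0305215.

\bibitem[Moreno Soc\'ias(1991)]{Socias}
Moreno Soc\'ias, G., 1991. An Ackermannian polynomial ideal. In: Proc. AAECC-9,
Lecture Notes in Comput. Sci. 539, Springer, 269--280.

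\bibitem[Pierce(2014)]{Pierce}
Pierce, D., 2014. Fields with several commuting derivations. J. Symb. Log. 79,
1--19.

\end{thebibliography}

\end{document}
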